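\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Exact stability thresholds for the mean field of noisy delay coupled excitable neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large population limit of FitzHugh-Nagumo neurons with noise and delayed all-to-all coupling is analyzed without any moment closure. For coupling $c>1$ and well separated time scales, we prove that the sign of one explicit integral decides the stability of the stationary state, at every noise intensity and for every delay. Noise destabilizes an excitable population in at most one interval of intensities, and can do so only if $c<4$. For weak noise, including the case of weak coupling, we determine the Hopf bifurcation curves and their exact first order displacement by the noise. The known approximation by two delay-differential equations gives this displacement incorrectly.
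\end{abstract}

\section{Introduction}

A model of even a small neuronal population must combine many nonlinear units, transmission delays and noise. The first question about such a model is whether its average activity stays constant or begins to oscillate. For globally coupled FitzHugh-Nagumo (FN) neurons, explicit answers have relied on the assumption that the state of a neuron is Gaussian. Our aim is to answer the question without this assumption, and to find out how accurate the Gaussian answers are.

Without delay, the Fokker-Planck equation of the population was solved numerically in \cite{Acebron}. Zaks et al.\ \cite{Zaks} studied the five equations of the Gaussian closure. They predicted a bounded interval of destabilizing noise intensities, which disappears at strong coupling, and observed it in simulations. Moment equations with delay were derived in \cite{Hasegawa}. Buri\'c, Rankovi\'c, Todorovi\'c and Vasovi\'c \cite{Buric} eliminated the second moments adiabatically. They obtained two delay-differential equations with explicit bifurcation curves, which they compared with sample paths at weak noise and weak coupling. The range of validity of this model was explored numerically in \cite{Franovic}. None of these reductions comes with an error estimate.

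Rigorous work on FN populations concerns the McKean-Vlasov limit \cite{Bossy}. Stability is known at weak connectivity \cite{MQT}. Periodic solutions are known when coupling and noise dominate the intrinsic dynamics, so that the distribution is almost Gaussian \cite{LP}. Cormier \cite{Cormier} characterized stability by the zeros of an analytic function, for globally Lipschitz drifts and non-degenerate noise. Recently Faugeras and Veltz \cite{FV} proved linearized stability and a center manifold theorem for FN neurons with noise in both variables and no delay. They locate the bifurcations numerically.

We shall locate the loss of stability analytically, with proofs, for the model of \cite{Buric}. Theorems \ref{t1} and \ref{t2} give a closed form threshold and the resulting phase diagram at arbitrary noise, where the distribution is far from Gaussian. Theorem \ref{t3} treats weak noise and corrects the curves of \cite{Buric}. The link between the characteristic equation and the nonlinear dynamics, Proposition \ref{p1}, adapts the Volterra equation method of \cite{Cormier,CTV} to a cubic drift, degenerate noise and delay.

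\section{The model and its mean field limit}

The population is described by
\begin{align}
\epsilon\,dx_i&=\Big(x_i-\frac{x_i^3}{3}-y_i\Big)dt+\frac cN\sum_{j=1}^N\big(x_j(t-\tau)-x_i\big)dt,\nonumber\\
dy_i&=(x_i+b)\,dt+\sigma\,dW_i,\qquad \sigma=\sqrt{2D},\label{net}
\end{align}
with $\epsilon,D>0$, $\tau\ge0$ and independent Wiener processes $W_i$. A constant input current would only shift $y_i$. An isolated neuron is excitable for $b$ slightly above $1$.

\medskip\noindent{\it Mean field limit}

As $N\to\infty$, the average of the $x_j$ is replaced by $X(t)=E\,x(t)$. The drift is one-sided Lipschitz, so the usual coupling argument gives well-posedness and convergence on bounded time intervals (cf.\ \cite{Bossy,Touboul}). All results below refer to this limit. Put
\[
z=x+b,\qquad Z=Ez,\qquad w=y+b-b^3/3-cZ(t-\tau),\qquad m=b^2+c-1,
\]
\[
F(z)=mz-bz^2+z^3/3,\qquad \gamma(z)=F'(z)=x^2+c-1 .
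\]
The limit equations for $u=(z,w)$ become
\begin{equation}\label{driven}
dz=v\,dt,\qquad dw=(z-h(t))\,dt+\sigma\,dW,\qquad v=-\frac{F(z)+w}{\epsilon},
\end{equation}
\begin{equation}\label{feed}
h(t)=c\dot Z(t-\tau),\qquad \dot Z=Ev .
\end{equation}
In these variables the interaction acts in the same direction as the noise.

We call (\ref{driven}) with $h=0$ the free neuron. It has a unique invariant law $\pi$ (Lemma \ref{l1}), and stationarity gives $\pi(z)=\pi(v)=0$. Hence $\pi$ is the only stationary state of (\ref{driven}), (\ref{feed}), and it has $X=-b$.

Let $\mu_t$ be the law of $u_t$, and let $\|\mu\|=\int U\,d|\mu|$, where $U$ is the exponential weight defined in (\ref{lyap}). The size of an initial perturbation is
\[
\delta_0=\|\mu_0-\pi\|+\sup_{[-\tau,0]}|\dot Z| .
\]
The stationary state is called {\it stable} if $\|\mu_t-\pi\|+|h(t)|\le C\delta_0e^{-\beta t}$ for some $\beta>0$ and all small $\delta_0$. It is called {\it unstable} if some non-stationary solution tends to it as $t\to-\infty$. In that case arbitrarily small perturbations grow to a fixed size.

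\medskip\noindent{\it Characteristic equation}

For the stationary free neuron and a polynomial $f$ define
\begin{equation}\label{resp}
R_f(t)=-\frac1\sigma\frac{d}{dt}E\big[f(u_t)W_t\big],\qquad
\chi(\lambda)=\int_0^\infty e^{-\lambda t}R_v(t)\,dt .
\end{equation}
The function $\chi$ is the susceptibility of the mean potential to an input current. It does not depend on $\tau$. The characteristic equation is
\begin{equation}\label{char}
c\,\chi(\lambda)\,e^{-\lambda\tau}=1 .
\end{equation}

\begin{proposition}\label{p1}
For all parameter values, $\chi$ is analytic in a half-plane $\re\lambda>-\kappa$ with $\kappa>0$, and vanishes at $0$ and at infinity.

(a) If (\ref{char}) has no root with $\re\lambda\ge0$, the stationary state is stable.

(b) If it has a root with $\re\lambda>0$, the stationary state is unstable.

(c) Suppose that, for $\tau=\tau_0>0$, $i\omega_0$ is a root with $\omega_0>0$, that $in\omega_0$ is not a root for $n\ge2$, and that $d|\chi(i\omega)|/d\omega\ne0$ at $\omega_0$. Then for every small $a>0$ there is a periodic solution with amplitude of order $a$, whose frequency and delay are within $O(a)$ of $\omega_0$ and $\tau_0$.
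\end{proposition}

The proofs of this proposition and of Theorems \ref{t1} and \ref{t3} are given in the appendix.

\section{Stability and bifurcations of the stationary state}

\noindent{\it Noise of arbitrary intensity}

Define
\begin{equation}\label{J}
\Phi(x)=\frac{x^4}4+\frac{bx^3}3+(c-1)\Big(\frac{x^2}2+bx\Big),\qquad
J=\int_{-\infty}^\infty(x^2-1)\,e^{-\Phi(x)/D}dx .
\end{equation}

\begin{theorem}\label{t1}
Let $c>1$ and $D>0$.

(a) For every $\epsilon>0$ and $\re\lambda\ge0$,
\[
|\chi(\lambda)|^2\le A_\epsilon\re\chi(\lambda),\qquad A_\epsilon=\pi(1/\gamma).
\]
In particular, if $cA_\epsilon<1$ the stationary state is stable for every delay.

(b) Suppose $J\ne0$. There is $\epsilon_0>0$, independent of $\tau$, such that for $\epsilon<\epsilon_0$ the stationary state is stable for every $\tau\ge0$ if $J>0$, and unstable for every $\tau\ge0$ if $J<0$.
\end{theorem}

Write $\langle\cdot\rangle_\Phi$ for the average with density proportional to $e^{-\Phi/D}$. The noiseless stability condition $b^2>1$ is thus replaced by $\langle x^2\rangle_\Phi>1$. In this regime the delay can neither create nor remove the instability, except near the threshold $J=0$.

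The sign of $J$ can be described as follows. Since $J$ is even in $b$, we take $b\ge0$.

\begin{theorem}\label{t2}
Let $c>1$.

(a) If $b<1$, there is $D_+>0$ such that $J<0$ for $D<D_+$ and $J>0$ for $D>D_+$.

(b) There is $b_*(c)\in[1,\infty)$ with the following properties. If $b>b_*$, then $J>0$ for all $D$. If $1<b<b_*$, then $J$ has exactly two zeros $0<D_-<D_+$ and is negative precisely between them. Moreover, $b_*(c)>1$ if and only if $c<4$.
\end{theorem}

\begin{proof}
Since $\Phi'=(x+b)(x^2+c-1)$, each set $\{\Phi\le s\}$ with $s>\Phi(-b)$ is an interval $[x_1,x_2]$. Integration by parts gives
\[
J=\frac1D\int_{\Phi(-b)}^\infty M(s)e^{-s/D}ds,\qquad
M(s)=(x_2-x_1)\Big(\frac{x_1^2+x_1x_2+x_2^2}{3}-1\Big).
\]
By Descartes' rule for Laplace transforms \cite[Part V]{PS}, the number of zeros of $J$ in $D$, counted with multiplicity, is at most the number of sign changes of $M$.

Let $S=x_1+x_2$. At a zero of $M$ we have $x_1x_2=S^2-3$, so $S$ determines $s$. The condition $x_1<x_2$ gives $|S|<2$, and $\Phi(x_1)=\Phi(x_2)$ becomes
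\[
p(S):=S^3-2(c+2)S-4bc=0 .
\]
Here $p(2)=-4c(1+b)<0$ and $p(-2)=4c(1-b)$. Thus $p$ has a root above $2$, and for $b<1$ also a root below $-2$. So $J$ has at most one zero if $b<1$, and at most two if $b>1$. It has the sign of $b^2-1$ for small $D$ and is positive for large $D$. This proves (a). It also shows that for $b>1$ the set $\{J<0\}$ is empty or an interval between two simple zeros.

Next put $\Psi(r)=r^3/3+(c-1)r$. Folding the integral at $x=0$ shows that $J$ has the sign of
\[
\int_0^\infty(r^2-1)\,e^{-(r^4/4+(c-1)r^2/2)/D}\,\frac{\cosh(b\Psi(r)/D)}{\cosh(b\Psi(1)/D)}\,dr .
\]
The last factor increases with $b$ for $r>1$ and decreases for $r<1$. The integral is therefore strictly increasing in $b$, which gives the threshold $b_*$.

For large $b$ the cubic has no root in $(-2,2)$, so $M>0$ and $b_*<\infty$. If $c\ge4$, then $p$ decreases on $[-2,2]$ and has no root there for any $b>1$, so $b_*=1$. Finally, Laplace's method gives
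\begin{equation}\label{lap}
\langle x^2\rangle_\Phi-1=b^2-1+D\Big(\frac1m-\frac{4b^2}{m^2}\Big)+O(D^2).
\end{equation}
For $b=1$ and $c<4$ this is negative at small $D$. By continuity $b_*>1$.
\end{proof}

\noindent{\it Weak noise}

The next result needs neither $c>1$ nor small $\epsilon$. Its condition $m>0$ holds for every excitable population with $c>1-b^2$, which includes weak coupling of either sign. Put $\chi_0(\lambda)=(\epsilon\lambda+m+1/\lambda)^{-1}$ and
\begin{equation}\label{Sigma}
\Sigma(\lambda)=\frac1m-\frac{4b^2}{m}\,
\frac{\epsilon\lambda^2+2m\lambda+2}{(\epsilon\lambda+m)(\epsilon\lambda^2+2m\lambda+4)} .
\end{equation}

\begin{theorem}\label{t3}
Let $(\epsilon,b,c)$ range over a compact set on which $\epsilon>0$, $m>0$ and $c\ne0$. There are rational functions $\chi_j$, with $\chi_1=-\chi_0^2\Sigma$, such that for every $n$
\begin{equation}\label{exp}
\chi=\chi_0+D\chi_1+\dots+D^n\chi_n+O(D^{n+1}),
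\end{equation}
uniformly in a half-plane $\re\lambda\ge-\kappa_n$ with $\kappa_n>0$. The number $m_D=1/\max_\omega|\chi(i\omega)|$ satisfies
\begin{equation}\label{mD}
m_D=m+D\Big[\frac1m-\frac{4b^2(7\epsilon+4m^2)}{(\epsilon+m^2)(9\epsilon+4m^2)}\Big]+O(D^2).
\end{equation}
For all sufficiently small $D$ the following hold.

(a) If $|c|<m_D$, the stationary state is stable for every delay.

(b) If $|c|>m_D$, the equation $|c\chi(i\omega)|=1$ has exactly two positive solutions $\omega_-<\omega_+$. With arguments taken in $[0,2\pi)$, the critical delays are
\begin{equation}\label{tau}
\tau_\pm^j=\frac{\arg\big(c\chi(i\omega_\pm)\big)+2\pi j}{\omega_\pm},\qquad j=0,1,\dots
\end{equation}
As $\tau$ increases, a pair of roots enters the right half-plane at each $\tau^j_+$ and a pair leaves it at each $\tau^j_-$. There are no other crossings. Periodic solutions bifurcate at every positive critical delay that belongs to only one of the two families.
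\end{theorem}

At $\tau=0$ and small $D$ there is no root in the closed right half-plane for fixed $b^2>1$, and there are two for fixed $b^2<1$. This follows by comparing $1-c\chi$ with
\[
1-c\chi_0=\frac{\epsilon\lambda^2+(b^2-1)\lambda+1}{\epsilon\lambda^2+m\lambda+1}.
\]
So (\ref{tau}) determines the stability at all non-critical delays. As $\epsilon\to0$, the first order formula (\ref{mD}) for $m_D-c$ reduces to (\ref{lap}), which was obtained independently.

\medskip\noindent{\it Comparison with the approximate systems}

The characteristic equation of the two-equation model \cite[Eq.\ (9)]{Buric} has the form (\ref{char}), with $1/\chi$ replaced by $\epsilon\lambda+\tilde m+1/\lambda$, where
\[
\tilde m=\frac{\varrho+m}2+b^2\Big(\frac m\varrho-1\Big)=m+D\,\Sigma(0)+O(D^2),\qquad \varrho=\sqrt{m^2+4D}.
\]
That model therefore evaluates the noise correction at frequency zero, instead of at the frequency of the bifurcation. The difference is
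\[
\Sigma(\lambda)-\Sigma(0)=\frac{2b^2}{m^2}\,
\frac{\lambda(\epsilon^2\lambda^2+m\epsilon\lambda+4\epsilon-2m^2)}{(\epsilon\lambda+m)(\epsilon\lambda^2+2m\lambda+4)} .
\]
For $b\neq0$ it vanishes at no point $i\omega$ with $\omega>0$. By the implicit function theorem, for $|c|>m>0$ each Hopf point $(\omega,\tau)$ of that model has an error of exact order $D$. This is the order of the noise effect itself. Using (\ref{exp}) in (\ref{tau}) reduces the error to $O(D^{n+1})$.

The discrepancy is easiest to see for fixed $c>0$ near $b=1$. By (\ref{mD}), stability for all delays is lost at
\begin{equation}\label{onset}
b^2-1=D\Big[\frac{4(7\epsilon+4c^2)}{(\epsilon+c^2)(9\epsilon+4c^2)}-\frac1c\Big]+O(D^2).
\end{equation}
When the bracket is positive, Theorem \ref{t3}(b) gives periodic solutions at values $b>1$ for which the noiseless rest state is stable at every delay. As $\epsilon\to0$ the bracket tends to $(4-c)/c^2$. The two-equation model gives $(2-c)/c^2$, which has the wrong sign for $2<c<4$.

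Outside the weak coupling range considered in \cite{Buric}, that model can miss the instability altogether. Take its value $b=1.05$ and any $c\ge1$. Then
\[
2(\tilde m-c)=\varrho+2b^2m/\varrho-m-2 .
\]
For $m\ge2b^2$ this is at least $2(b^2-1)>0$. For $b^2\le m\le2b^2$ it is at least $2b\sqrt{2m}-m-2$, which is concave in $m$ and positive at both ends. The model thus predicts stability for all $D$ and $\tau$. However, $J<0$ for $D=0.1$ and $c$ slightly above $1$ (Appendix A.5). For small $\epsilon$ the true stationary state is then unstable at every delay.

The five-equation Gaussian closure does reproduce $\chi_1$ (Appendix A.4). It also anticipates the noise interval and the value $c=4$ \cite{Zaks}, but its threshold is not exact. For $\epsilon\to0$ that threshold is $(b^2-1+s)(m+3s)=4b^2s$ with $s(m+s)=D$ \cite[Eqs.\ (5), (6)]{Zaks}. At $b=0$ this gives $D_+=c$. The exact conditions $\langle x^2\rangle_\Phi=1$ and $\langle x\Phi'\rangle_\Phi=D$ give instead $D_+=c-1+\langle x^4\rangle_\Phi>c$.

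\section{Summary}

We have determined the stability of the stationary state of an infinite population of noisy delay coupled FN neurons in two regimes. For $c>1$ and small $\epsilon$ it is decided by the sign of the integral (\ref{J}), whatever the noise intensity and the delay. For weak noise it is decided by the curves (\ref{tau}), whose expansion in $D$ is now controlled to all orders. The first order error of the two-equation model comes entirely from the adiabatic elimination of the second moments.

Some questions remain open. For $c\le1$ and noise that is not small, we have only the implicit criterion (\ref{char}). The required smallness of $\epsilon$ or $D$ has not been quantified, and the stability of the periodic solutions has not been examined. Finally, the results concern $N=\infty$. Long confinement of finite populations near a stable state is proved in \cite{CC} for a different class of diffusions.

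\section{Appendix}

We denote by $P_t$ the semigroup of the free neuron and by $L=v\partial_z+z\partial_w+D\partial_w^2$ its generator. Constants $C$ may change from line to line.

\subsection*{A.1 Mixing of the free neuron}

Let $\psi(w)=w(1+w^2)^{-1/3}$ and
\[
H=C_0+\tfrac12(\epsilon z^2+w^2)+\tfrac18\epsilon z\psi(w),
\]
with $C_0$ so large that $H$ is comparable to $1+|u|^2$. Then
\[
LH=-zF+D+\tfrac18\big[-(F+w)\psi+\epsilon z^2\psi'+D\epsilon z\psi''\big].
\]
The functions $\psi',\psi''$ are bounded, $|\psi|\le|w|^{1/3}$ and $w\psi\ge|w|^{4/3}-1$. Young's inequality gives $|z|^3|w|^{1/3}\le\frac34z^4+\frac14|w|^{4/3}$, so $LH\le C-H^{2/3}/C$. Since $\partial_w\sqrt H$ is bounded, it follows that $L\sqrt H\to-\infty$ at infinity, and that for every $\theta>0$
\begin{equation}\label{lyap}
U_\theta=e^{\theta\sqrt H}\quad\text{satisfies}\quad LU_\theta\le-U_\theta+C,\qquad P_tU_\theta\le e^{-t}U_\theta+C .
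\end{equation}
The constants are uniform for bounded $D\ge0$. We set $U=U_1$.

For the weak noise limit we need a weight adapted to the variable $\xi=u/\sigma$. Put
\[
V_{k,\theta}=1+\sigma^{-k}\min(|u|,1)^kU_\theta,\qquad V=V_{k,1},\qquad \|\mu\|_V=\int V\,d|\mu| ,
\]
with $k\ge4$. Polynomials in $\xi$ of degree at most $k$ are bounded by $CV$, uniformly in $\sigma\le1$. For fixed $\sigma$ the weights $V$ and $U$ are comparable.

\begin{lemma}\label{l1}
The free neuron has a unique invariant law $\pi$. Moreover $\pi(V^2)\le C$, $P_tV^2\le CV^2$ for bounded $t$, and
\[
\|\mu P_t\|_V\le Ce^{-\kappa_0t}\|\mu\|_V
\]
for signed measures of zero mass, with $\kappa_0>0$. If $m>0$, the constants are uniform in $\sigma\in(0,1]$ and locally uniform in $(\epsilon,b,c)$.
\end{lemma}

\begin{proof}
We use Harris' theorem in the following form \cite{Hairer}. Suppose that $P_TV\le V/2+C_1$, and that any two laws $P_T(u,\cdot)$, $P_T(u',\cdot)$ with $V(u),V(u')\le5C_1$ have a common part of mass at least $\alpha>0$. Then $P_T$ has a unique invariant law, and $P_T^n$ contracts measures of zero mass geometrically in $\|\cdot\|_V$, with constants depending only on $C_1$ and $\alpha$.

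{\it Drift.} We show that $P_TV_{k,\theta}\le V_{k,\theta}/2+C$ for large $T$. For fixed $\sigma$ this follows from (\ref{lyap}). For the uniform statement, let $m>0$. Choose $\Gamma$ so large that $U_\theta>\Gamma$ implies $|u|\ge1$ and $U_\theta/4+C\le U_\theta/2$. On $\{U_\theta>\Gamma\}$ the claim again follows from (\ref{lyap}).

On $\{U_\theta\le\Gamma\}$ we compare with the noiseless flow $\varphi_t$. A Li\'enard system has no closed orbit if the odd part of $F$ vanishes only at $0$ \cite{LMP}, and here that part is $mz+z^3/3$. Forward orbits are bounded by (\ref{lyap}), and the only equilibrium is a sink. The Poincar\'e-Bendixson theorem therefore gives $|\varphi_t(u)|\le Ce^{-\kappa't}|u|$ on this compact set.

Since $\gamma$ is bounded below, Gronwall's lemma applied to $u_t-\varphi_t(u)-(0,\sigma W_t)$ gives
\[
|u_t-\varphi_t(u)|\le C_T\,\sigma\sup_{s\le T}|W_s|,\qquad t\le T.
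\]
By the Cauchy-Schwarz inequality and (\ref{lyap}) for $U_{2\theta}$,
\[
P_TV_{k,\theta}(u)\le Ce^{-k\kappa'T}\sigma^{-k}|u|^k+C_T ,
\]
with $C$ independent of $T$. This proves the claim for large $T$. The same estimates give $P_tV_{k,\theta}\le CV_{k,\theta}$ for bounded $t$. The bounds on $V^2$ follow, because $V^2$ is comparable to $V_{2k,2}$.

{\it Overlap.} The variable $q=z/\sigma$ satisfies
\[
\epsilon\,d\dot q=-\big(\gamma(\sigma q)\dot q+q\big)dt-dW,
\]
and $(q,\dot q)$ is uniformly bounded on each sublevel set of $V$. Given two initial points in such a set, let $d(t)$ be the cubic polynomial for which $(d,\dot d)$ equals their difference at $t=0$ and vanishes at $t=T$. If $q$ starts at the first point, then $q+d$ starts at the second. It solves the same equation with $W$ replaced by $W-\int e\,dt$, where
\[
e=\epsilon\ddot d+d+\gamma(\sigma(q+d))(\dot q+\dot d)-\gamma(\sigma q)\dot q,\qquad |e|\le C(1+|\xi|^4)\le CV .
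\]
The two paths end at the same point. By Girsanov's theorem the relative entropy between the two transition laws is at most $\frac12E\int_0^Te^2dt\le C$. By the Bretagnolle-Huber inequality their common part has mass at least $e^{-C}/2$.
\end{proof}

Now realize the free neuron as a stationary process on the whole line, and let $|f|\le CV$. The functional $h\mapsto-\sigma^{-1}E[f(u_0)\int_{-\infty}^0h\,dW]$ is bounded on $L^2$. It therefore equals $\int_0^\infty R_f(s)h(-s)ds$ for some $R_f\in L^2$, which is the function in (\ref{resp}). If $h$ vanishes on $(-t,0)$, we can replace $f(u_0)$ by $(P_tf-\pi(f))(u_{-t})$. Hence
\begin{equation}\label{decay}
\|R_f\|_{L^2(t,\infty)}\le\sigma^{-1}\|P_tf-\pi(f)\|_{L^2(\pi)}\le C\sigma^{-1}e^{-\kappa_0t}.
\end{equation}
So the Laplace transform $[f]$ of $R_f$ is analytic for $\re\lambda>-\kappa_0$, and it tends to zero at infinity in every smaller half-plane. For polynomial $f$, It\^o's formula for $f(u_t)W_t$ gives $R_f(t)=\int_0^tR_{Lf}\,ds-\pi(\partial_wf)$, that is,
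\begin{equation}\label{hier}
\lambda[f]=[Lf]-\pi(\partial_wf).
\end{equation}
In particular $\chi=[v]=\lambda[z]$. This proves the first assertion of Proposition \ref{p1}. We write $K=R_v$.

\subsection*{A.2 Proof of Proposition \ref{p1}}

Here $\sigma$ is fixed. Choose $T$ such that $\|\mu P_T\|\le\|\mu\|/4$ for measures of zero mass, and define $\kappa$ by $e^{2\kappa T}=2$. Then $e^{\kappa t}K\in L^1$ by (\ref{decay}).

For a given bounded function $h$, the transition operator of (\ref{driven}) over $[0,t]$, $t\le T$, is
\[
P^hf(u)=E_u\Big[f(u_t)\exp\Big(-\frac1\sigma\int_0^th\,dW-\frac1{2\sigma^2}\int_0^th^2ds\Big)\Big].
\]
The exponential is a smooth function of $h\in L^\infty$ with values in $L^2$ of the probability space, and $P_tU^2\le CU^2$. By the Cauchy-Schwarz inequality, $P^h$ has two bounded derivatives in operator norm for $|h|\le1$. Denote by $Q(h)$ its derivative at zero.

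For a small $\delta$ and $|h|\le\delta$, each interval of length $T$ at least halves the norm of a measure of zero mass. Thus $\mu^h_t=\lim_{s\to-\infty}\pi P^h_{s,t}$ exists. Put $|h|_t=\sup_{s\le t}e^{-\kappa(t-s)}|h(s)|$.

\begin{lemma}\label{l2}
For $|h|,|h'|\le\delta$ we have $\|\mu^h_t-\pi\|\le C|h|_t$ and $\mu_t^h(v)=(K*h)(t)+\mathcal N[h](t)$, where $\mathcal N[0]=0$ and
\[
\big|\mathcal N[h](t)-\mathcal N[h'](t)\big|\le C\big(|h|_t+|h'|_t\big)|h-h'|_t .
\]
\end{lemma}

\begin{proof}
Let $\rho_j=\mu^h_{t-jT}-\pi$, and let $P_j^h$ and $Q_j$ refer to the interval $[t-(j+1)T,t-jT]$. On this interval $|h|\le C2^{j/2}|h|_t$. With primes referring to $h'$,
\[
\rho_j-\rho_j'=(\rho_{j+1}-\rho'_{j+1})P_j^h+(\pi+\rho'_{j+1})(P_j^h-P_j^{h'}).
\]
The $\rho_j$ are uniformly bounded, so iteration gives $\|\rho_j-\rho_j'\|\le C2^{j/2}|h-h'|_t$. Taking $h'=0$ gives the first claim. Next,
\[
\rho_0=\sum_{j\ge0}\big(\pi Q_j(h)+r_j\big)P_{jT},\qquad
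r_j=\rho_{j+1}(P_j^h-P_T)+\pi\big(P_j^h-P_T-Q_j(h)\big).
\]
Applied to $v$, the terms containing $Q_j$ add up to $K*h$. The $r_j$ have zero mass and satisfy $\|r_j-r_j'\|\le C2^j(|h|_t+|h'|_t)|h-h'|_t$. Since $P_{jT}$ contributes a factor $4^{-j}$, the series converges and gives the bound on $\mathcal N$.
\end{proof}

We also use the Paley-Wiener theorem \cite[Ch.\ 2]{GLS}. If $e^{\beta t}k\in L^1(0,\infty)$ and the Laplace transform of $k$ differs from $1$ on $\re\lambda\ge-\beta$, then the equation $h=k*h+r$ has a resolvent kernel in the same weighted space. We apply it to $k=cK(\cdot-\tau)$.

(a) Extend $h$ by zero to $t<0$. As long as $|h|\le\delta$, equation (\ref{feed}) reads
\begin{equation}\label{volt}
h(t)=c\,\big(K*h+\mathcal N[h]\big)(t-\tau)+r(t).
\end{equation}
Here $r=h$ for $t<\tau$, and $r=c(\mu_0-\pi)P^h_{0,t-\tau}v$ afterwards, so $|r|\le C\delta_0e^{-\kappa t}$. Since $\chi$ vanishes at infinity, there is no root in $\re\lambda\ge-\beta$ for some $\beta\in(0,\kappa)$. Then $M(t)=\sup_{s\le t}e^{\beta s}|h(s)|$ satisfies $M\le C\delta_0+CM^2$. Also $M(\tau)\le C\delta_0$, and $M$ is continuous for $t\ge\tau$. For small $\delta_0$ it follows that $M\le C\delta_0$ for all time. Lemma \ref{l2} and the contraction of $P^h$ give the decay of $\|\mu_t-\pi\|$.

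(b) Let $\lambda$ be a root with the largest real part $\alpha>0$. Every solution of (\ref{volt}) on $(-\infty,0]$ with $r=0$ and $|h|\le\delta$ gives a solution $\mu^h_t$ of (\ref{driven}), (\ref{feed}). Put $h=a\re e^{\lambda t}+g$. The first term solves the linear equation. There is no root with real part at least $2\alpha$, so the linear operator can be inverted in the norm $\sup_{t\le0}e^{-2\alpha t}|g(t)|$. By Lemma \ref{l2}, for small $a$ the equation for $g$ is a contraction on a ball of radius $Ca^2$. The resulting $h$ is nonzero and decays as $t\to-\infty$.

(c) Put $h(t)=a\,g(\omega t)$ with $g(s)=\cos s+\phi(s)$, where $\phi$ is continuous, $2\pi$-periodic and has no Fourier modes $\pm1$. Equation (\ref{volt}) with $r=0$ becomes $g-\mathcal Kg=O(a)$. The operator $\mathcal K$ is a convolution on the circle, with an $L^1$ kernel and multipliers $c\chi(in\omega)e^{-in\omega\tau}$. It is compact and norm continuous in $(\omega,\tau)$. By Lemma \ref{l2}, the term $O(a)$ is continuous in $(\omega,\tau)$ and has Lipschitz constant $O(a)$ in $g$.

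Near $(\omega_0,\tau_0)$ the operator $1-\mathcal K$ is invertible on the complement of the modes $\pm1$. The contraction principle therefore determines $\phi=O(a)$ as a continuous function of $(\omega,\tau)$. What remains is the equation
\[
1-c\chi(i\omega)e^{-i\omega\tau}=O(a),
\]
with a continuous right side. The left side is a local diffeomorphism from $\mathbb R^2$ to $\mathbb C$, because $\omega$ changes the modulus of the second term while $\tau$ changes only its phase. Brouwer's theorem gives a solution within $O(a)$ of $(\omega_0,\tau_0)$. \qed

\subsection*{A.3 Proof of Theorem \ref{t1}}

Now $\gamma\ge c-1>0$, and constants are independent of $\epsilon\le1$ and $\lambda$.

{\it Stationary law.} Averaging $L(\epsilon z^2+w^2)$ and $L(zv)$, and noting that $z\gamma(z)v$ is a time derivative, we obtain
\begin{equation}\label{mom}
\pi(zF)=D,\qquad \epsilon\,\pi(v^2)=\pi(z^2).
\end{equation}
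Thus $\pi(z^4)\le C$, and $F(z)+w=-\epsilon v$ is $O(\sqrt\epsilon)$ in $L^2$. The laws $\pi$ are tight as $\epsilon\to0$. Every limit is carried by the curve $w=-F(z)$, and satisfies $E[zf'(w)+Df''(w)]=0$ for test functions $f$.

The density $n(w)$ of such a limit therefore obeys $Dn'-zn=\text{const}$. The constant is zero, because $n\ge0$ and $zn$ is integrable. Since $dw=-\gamma\,dx$ and $z\gamma=\Phi'$, the limiting density of $x$ is proportional to $\gamma e^{-\Phi/D}$. Consequently
\begin{equation}\label{Alim}
A_\epsilon\to A=\frac1{c-1+\langle x^2\rangle_\Phi},\qquad\text{and $1-cA$ has the sign of $J$.}
\end{equation}

{\it Disc estimate.} A drive $h=\dot I$ is equivalent to an input current $I$. The derivative of the trajectory with respect to the amplitude of $I$ solves
\[
\epsilon\dot\zeta=-\gamma(z_t)\zeta-\eta+I,\qquad\dot\eta=\zeta .
\]
Without input, $\epsilon|\zeta|^2+|\eta|^2$ does not increase, so the fundamental solution has a deterministic bound. We may therefore differentiate under the expectation. Comparison with the Girsanov formula gives $E\zeta=R_z*\dot I=K*I$ for smooth $I$ vanishing in the past. So $K$ is the mean impulse response of this linear system.

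For $\re\lambda>0$, write its response to $I=e^{\lambda t}$, applied from $t=-\infty$, as $e^{\lambda t}(\zeta,\eta)$. The new pair $(\zeta,\eta)$ is bounded and jointly stationary with $u$, and
\begin{equation}\label{var}
\epsilon(\dot\zeta+\lambda\zeta)+\gamma\zeta+\eta=1,\qquad \dot\eta+\lambda\eta=\zeta,\qquad E\zeta=\chi(\lambda).
\end{equation}
Multiply the first two equations by $\bar\zeta$ and $\bar\eta$, add, and average the real parts. Time derivatives have zero mean, so
\[
E\gamma|\zeta|^2+\re\lambda\;E(\epsilon|\zeta|^2+|\eta|^2)=\re\chi .
\]
The Cauchy-Schwarz inequality gives
\[
|\chi|^2\le E(1/\gamma)\,E\gamma|\zeta|^2\le A_\epsilon\re\chi .
\]
By continuity this holds also for $\re\lambda=0$. In particular $|\chi|\le A_\epsilon$ and $E\gamma|\zeta|^2\le A_\epsilon$. Together with Proposition \ref{p1} and (\ref{Alim}), this proves (a) and the case $J>0$ of (b).

{\it Sharpness.} We claim that for $\re\lambda>0$ and $|\lambda|\ge1$,
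\begin{equation}\label{plateau}
|\chi(\lambda)-A_\epsilon|\le C\big(|\lambda|^{-1/5}+\epsilon^{1/4}+\epsilon|\lambda|\big).
\end{equation}
Let $\phi(t)$ be the convolution in time of $1/\gamma(z_t)$ with a smooth probability density of width $\delta=|\lambda|^{-4/5}$. This process is stationary, with $E\phi=A_\epsilon$ and $|\phi^{(j)}|\le C\delta^{-j}$. Put $\vartheta=\phi-\dot\phi/\lambda$.

Multiplying the second equation of (\ref{var}) by $\phi$ and averaging gives $\lambda E\vartheta\eta=E\phi\zeta$. Multiplying the first by $\vartheta$ and averaging then gives
\begin{equation}\label{dual}
A_\epsilon-\chi=E\Big[\zeta\Big(\gamma\big(\phi-\tfrac1\gamma\big)-\frac{\gamma\dot\phi}\lambda+\epsilon(\lambda\vartheta-\dot\vartheta)+\frac\phi\lambda\Big)\Big].
\end{equation}
Since $F'\ge c-1$ and $F(z)=-w-\epsilon v$, (\ref{mom}) implies $E|z_{t+s}-z_t|^2\le C(|s|+\epsilon)$ for $|s|\le1$. The function $1/\gamma$ is bounded and Lipschitz, and $E\gamma^2\le C$. Hence
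\[
E\gamma|\phi-1/\gamma|^2\le C(\delta+\epsilon)^{1/2}.
\]
Using $E\gamma|\zeta|^2\le C$, we bound the four terms of (\ref{dual}) by constant multiples of $(\delta+\epsilon)^{1/4}$, $(\delta|\lambda|)^{-1}$, $\epsilon|\lambda|$ and $|\lambda|^{-1}$. This proves (\ref{plateau}).

{\it Instability.} Let $J<0$, $\alpha=\ln(cA)>0$ and $r=\min(\alpha/2,1)$. By (\ref{Alim}) and (\ref{plateau}) there is $\Lambda$ such that, for all small $\epsilon$,
\[
|\chi(\lambda)/A-1|\le r/5\qquad\text{when}\quad \re\lambda>0,\quad \Lambda\le|\lambda|\le1/(\Lambda\epsilon).
\]
If $\tau\le\alpha/(2\Lambda)$, the left side of (\ref{char}) at $\lambda=\Lambda$ is at least $e^r(1-r/5)>1$. It is real on the real axis and tends to zero at $+\infty$, so there is a positive root.

If $\tau>\alpha/(2\Lambda)$, let $\lambda_0=(\alpha+2\pi in)/\tau$, where $n$ is the least integer for which $\operatorname{Im}\lambda_0\ge2\Lambda$. The disc $|\lambda-\lambda_0|\le r/\tau$ lies in $\{\re\lambda>0,\ |\lambda|\ge\Lambda\}$ and is bounded independently of $\tau$. For small $\epsilon$ it is thus contained in the region above. Equation (\ref{char}) can be written as
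\[
e^{(\lambda-\lambda_0)\tau}-1=\chi(\lambda)/A-1 .
\]
On the boundary of the disc the left side has modulus at least $(3-e)r>r/5$. Rouch\'e's theorem gives a root inside. In both cases Proposition \ref{p1}(b) applies. \qed

\subsection*{A.4 Proof of Theorem \ref{t3}}

{\it Expansion.} In the variables $\xi=(\xi_1,\xi_2)=u/\sigma$ we have $L=L_0+\sigma L_1+\sigma^2L_2$, where
\[
L_0=-\frac{m\xi_1+\xi_2}\epsilon\,\partial_1+\xi_1\partial_2+\frac12\partial_2^2,\qquad
L_1=\frac b\epsilon\,\xi_1^2\partial_1,\qquad L_2=-\frac1{3\epsilon}\,\xi_1^3\partial_1 .
\]
For a polynomial $f(\xi)$ put $\mathcal R(f)=\sigma[f]$. By Lemma \ref{l1} and (\ref{decay}), $\pi(f)$ and $\mathcal R(f)$ are bounded uniformly in $\sigma\le1$ and $\re\lambda\ge-\kappa$. Here $\kappa>0$ depends only on the degree of $f$.

On polynomials of bounded degree, taken modulo constants, the eigenvalues of $L_0$ are sums of roots of $\epsilon\lambda^2+m\lambda+1$. Decreasing $\kappa$ if necessary, $(\lambda-L_0)^{-1}$ is therefore rational and $O(1/(1+|\lambda|))$ on $\re\lambda\ge-\kappa$. Let $\pi_0$ be the Gaussian invariant law of $L_0$. Stationarity and (\ref{hier}) give
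\begin{align*}
\pi(f)&=\pi_0(f)+\pi\big((\sigma L_1+\sigma^2L_2)g\big), & g&=(-L_0)^{-1}f,\\
\mathcal R(f)&=-\pi(\partial_2g)+\mathcal R\big((\sigma L_1+\sigma^2L_2)g\big), & g&=(\lambda-L_0)^{-1}f .
\end{align*}
Iteration yields expansions in $\sigma$ to any order. The coefficients are rational in $\lambda$, and the remainders are controlled by the uniform bounds above. For $\chi=\lambda\mathcal R(\xi_1)$, the first resolvent absorbs the factor $\lambda$.

The operators $L_0$ and $L_2$ preserve the parity of a polynomial, whereas $L_1$ and $\partial_2$ reverse it. It follows that, for a monomial $f$ of degree $n\geq1$ in $(z,w)$, both $\pi(f)$ and $[f]$ expand in integer powers of $D$, with
\[
\pi(f)=O(D^{\lceil n/2\rceil}),\qquad [f]=O(D^{\lfloor n/2\rfloor}).
\]
This proves (\ref{exp}).

{\it First coefficient.} It suffices to compute at a fixed $\lambda>0$, omitting terms $O(D^2)$. Put $s=D/m$ and $G=[z]$. Stationarity gives $\pi(z^2)=s$, $\pi(zw)=-D$ and $\pi(w)=bs$. The leading responses of cubic monomials are those of the linear neuron, whose Gaussian law is only shifted by the drive. Thus
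\[
[z^3]=3sG,\qquad [z^2w]=s[w]-2DG .
\]
Equation (\ref{hier}) for $f=z,w,z^2,w^2,zw$ reads
\begin{gather*}
(\epsilon\lambda+m)G=b[z^2]-[z^3]/3-[w],\qquad \lambda[w]=G-1,\\
(\epsilon\lambda/2+m)[z^2]=b[z^3]-[zw],\qquad \lambda[w^2]=2[zw]-2bs,\\
(\epsilon\lambda+m)[zw]=b[z^2w]-[w^2]+\epsilon[z^2].
\end{gather*}
These relations use only the equations for the first two moments and the Gaussian values of the third. They therefore hold, to the same order, in the five-equation closure.

Let $B=\epsilon\lambda+m+2/\lambda$. Using $1/\lambda=G/\chi_0+O(D)$, the last equation becomes $B[zw]=\epsilon[z^2]+bs(B-2m)G$. Hence
\[
[z^2]=\frac{2bs(B+m)\,G}{B(\epsilon\lambda/2+m)+\epsilon}
=\frac{4bs(\epsilon\lambda^2+2m\lambda+2)\,G}{(\epsilon\lambda+m)(\epsilon\lambda^2+2m\lambda+4)} .
\]
The first two equations give $(1/\chi_0+s)G-b[z^2]=1/\lambda$. Since $\chi=\lambda G$, we obtain $1/\chi=1/\chi_0+D\Sigma+O(D^2)$, as claimed.

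{\it Bifurcation curves.} Since $\chi_0(i\omega)$ vanishes at $\omega=0$ and $\omega=\infty$, (\ref{exp}) confines the maximum of $|\chi(i\omega)|$ and all solutions of $|c\chi(i\omega)|=1$ with $\omega>0$ to a fixed compact interval of $(0,\infty)$. There, by Cauchy's estimates, $|\chi(i\omega)|^{-2}$ is $O(D)$-close in $C^2$ to $m^2+(\epsilon\omega-1/\omega)^2$. The latter function has a positive second derivative, so $|\chi(i\omega)|^{-2}$ is strictly convex for small $D$.

Its minimum lies at $\epsilon^{-1/2}+O(D)$, and so
\[
m_D=m+D\re\Sigma(i\epsilon^{-1/2})+O(D^2),
\]
which is (\ref{mD}). If $|c|<m_D$, the maximum principle excludes roots with $\re\lambda\ge0$, and (a) follows.

If $|c|>m_D$, convexity gives exactly two frequencies $\omega_\pm$, with $|\chi(i\omega)|$ having positive slope at $\omega_-$ and negative slope at $\omega_+$. Imaginary roots then occur exactly at the delays (\ref{tau}). Differentiating (\ref{char}) at such a root gives
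\[
\re\Big(\frac{d\lambda}{d\tau}\Big)^{-1}=-\frac1\omega\,\frac{d}{d\omega}\ln|\chi(i\omega)| ,
\]
which determines the direction of crossing. Roots cannot enter from infinity, because $\chi$ vanishes there. At a delay belonging to only one family there is a single pair of imaginary roots, and Proposition \ref{p1}(c) applies. \qed

\subsection*{A.5 The sign of $J$ at $b=1.05$}

Take $c=1$ and $D=0.1$, so that $\Phi=x^4/4+0.35x^3$ and $e^{-\Phi/D}\le e^{b^4/(12D)}<2.76$. For $x\le-b$ we have $\Phi''\ge b^2>1.1$. The contribution of this half-line to $J$ is therefore at most
\[
2.76\int_0^\infty(0.1025+2.1s+s^2)\,e^{-5.5s^2}ds<0.729 .
\]
The interval $[-b,-1]$ contributes less than $0.015$. The half-line $x\ge1$, where $\Phi\ge0.6+2(x-1)$, contributes less than $0.001$. On $[0,1]$ the integrand is negative. On $[-1,0]$ we have $e^{-\Phi/D}\ge1+|x|^3$, so this interval contributes at most
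\[
-\int_0^1(1-r^2)(1+r^3)\,dr=-0.75 .
\]
Hence $J<0$, and by continuity this remains true for $c$ slightly above $1$.

\end{document}
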